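# The first two eigenspaces of every PSL₂(8)-invariant metric in genus seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that the first eigenvalue of the hyperbolic Fricke–Macbeath surface has multiplicity 7 and lies in [1.23, 1.26]. We show that for every Riemannian metric of genus 7 with 504 orientation-preserving isometries, the first two positive eigenvalues have multiplicities exactly 7 and 9. We identify both eigenspaces as representations, which in the hyperbolic case proves Lee's conjecture. We also narrow his interval to (1.233, 1.246).

## 1. Introduction

Let $X$ be the Fricke–Macbeath surface, the unique Riemann surface of genus 7 with 504 automorphisms [M]. Put $G=\operatorname{Aut}X\cong \mathrm{PSL}_2(8)$. We take $\Delta\ge0$ and list its eigenvalues with multiplicity as $0=\lambda_0<\lambda_1\le\cdots$. The characters $\chi_i$ of $G$ are numbered as in [L, §5].

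**Previous results.** For the hyperbolic metric, Lee [L] proved that $\lambda_1\in[1.23,1.26]$ and that it has multiplicity 7. His proof is computer-assisted and uses the Selberg trace formula. From finite element computations he conjectured that the eigenspace has character $\chi_5$. He also observed that the next eigenspace appears to have the 9-dimensional character $\chi_9$. Fortier Bourque, Gruda-Mediavilla, Petri and Pineault [FGPP] later used the twisted trace formula to study first eigenspaces of hyperbolic surfaces of genus 10, 17 and 37.

For an arbitrary invariant conformal metric on a Hurwitz surface, Ros [R] showed that no first eigenfunction is invariant. With Sévennec's bound [S], this places the multiplicity of $\lambda_1$ on $X$ between 7 and 17. Ros also proved that every Hurwitz surface has an equivariant minimal immersion by first eigenfunctions into some sphere. For the Klein quartic he identified that sphere as $S^7$.

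**New results.**

**Theorem A.** *Let $g$ be any smooth Riemannian metric on a closed oriented surface of genus 7 that admits a group of 504 orientation-preserving isometries. Then*
$$\lambda_1(g)=\dots=\lambda_7(g)<\lambda_8(g)=\dots=\lambda_{16}(g)<\lambda_{17}(g).$$
*Under a conformal identification with $X$, these two eigenspaces have characters $\chi_5$ and $\chi_9$.*

There is no curvature assumption, and $g$ need not be close to the hyperbolic metric.

**Theorem B.** *The hyperbolic metric on $X$ has exactly two distinct eigenvalues in $(0,4.42]$:*

- *$\lambda_1\in(1.233,\,1.246)$, with multiplicity 7 and character $\chi_5$;*
- *$\lambda_8\in(2,\,2.1)$, with multiplicity 9 and character $\chi_9$.*

Theorem A follows from Theorem B and the next result, which holds in every genus.

**Theorem C.** *Let $Y$ be a Hurwitz surface and $\kappa>0$. Let $E$ be the sum of its hyperbolic eigenspaces with eigenvalue at most $\kappa$, and put $N=\dim E$. Suppose that no irreducible representation of $\operatorname{Aut}Y$ occurs in two of these eigenspaces. Suppose also that each eigenvalue $\lambda\le\kappa$ satisfies $\lambda<15$ and*
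$$\lambda\Big[1+\Big(\frac{16}{15-\lambda}\Big)^2\Big(\frac\kappa8+\frac{\kappa^2}{119}\Big)\Big]<\kappa. \tag{1}$$
*Then every smooth invariant conformal metric $g$ satisfies $\lambda_{N-1}(g)<\lambda_N(g)$, and its first $N$ eigenfunctions span a representation isomorphic to $E$.*

**Corollary D.** *The surface $X$ has a full, unbranched, $\chi_5$-equivariant conformal minimal immersion into $S^6$ by first eigenfunctions. The supremum of $\lambda_1\cdot\mathrm{Area}$ over all conformal metrics on $X$ lies in $(29.5\pi,\,30\pi)$.*

The proofs use neither Lee's spectral results nor the length spectrum. Their numerical input consists of evaluations of elementary functions and fourteen values of a hypergeometric function, listed in §5.2.

## 2. Invariant functions on a Hurwitz surface

In §§2–3, $Y$ is a Hurwitz surface with its hyperbolic metric, and "invariant" refers to $\operatorname{Aut}Y$. The quotient $O=Y/\operatorname{Aut}Y$ is a sphere of area $\pi/21$ with cone points of orders 2, 3 and 7. **All integrals and lengths on $Y$ are divided by the area of $Y$.** In particular $\int1=1$.

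**Lemma 1.** *Let $t$ be a regular value of a smooth invariant function $u$. Let $s$ be the measure of $\{u>t\}$ and $L$ the normalized length of $\{u=t\}$. Then $L^2\ge12\min(s,1-s)$.*

*Proof.* Points with nontrivial stabilizer are critical for $u$. So the level set projects to disjoint simple closed curves in $O$ that avoid the cone points. Let their lengths be $\ell_i$.

Each curve bounds a closed disc $D_i$ containing at most one cone point. This disc is covered $m\le7$ times by a disc in $\mathbb H^2$. The isoperimetric inequality gives $(m\ell_i)^2\ge4\pi m\operatorname{area}D_i$.

Two of the discs cannot cover $O$, which has three cone points. Hence any two are nested or disjoint, and $O\setminus\bigcup D_i$ is connected. The function $u-t$ has constant sign on that set. Therefore
$$\frac{\pi}{21}\min(s,1-s)\le\sum\operatorname{area}D_i\le\frac7{4\pi}\Big(\sum\ell_i\Big)^2=\frac7{4\pi}\Big(\frac{\pi L}{21}\Big)^2.\qquad\square$$

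Let $1,\psi_1,\psi_2,\dots$ be an orthonormal eigenbasis of the invariant functions, with eigenvalues $0<\mu_1\le\mu_2\le\cdots$. Put $\gamma=\sqrt{31/6912}$.

**Lemma 2.**

(a) *If $u$ is smooth and invariant and $\Delta u\ge-\kappa$, then $\int u-\min u\le\kappa/16$ and $\|u-\int u\|_2\le\gamma\kappa$.*

(b) *$\sum_j\psi_j(x)^2/\mu_j^2\le\gamma^2$ for every $x$.*

(c) *$\mu_1>34.6$.*

*Proof.* (a) We use Talenti's rearrangement argument [T]. Let $s(t)$ be the measure of $\{u>t\}$. At a regular value $t\in(\min u,\max u)$,
$$\int_{u=t}|\nabla u|=-\int_{u\le t}\Delta u\le\kappa(1-s),\qquad \int_{u=t}|\nabla u|^{-1}=-s'.$$
Cauchy–Schwarz and Lemma 1 give $1\le\frac\kappa{12}\frac d{dt}\eta(s(t))$, where
$$\eta(s)=\int_s^1\frac{1-\xi}{\min(\xi,1-\xi)}\,d\xi=\begin{cases}s-\log 2s,&s\le\frac12,\\ 1-s,&s\ge\frac12.\end{cases}$$
Since $\eta(s(t))$ is nondecreasing, this inequality can be integrated. It shows that the decreasing rearrangement $u^*$ satisfies
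$$0\le u^*(s_1)-u^*(s_2)\le\tfrac\kappa{12}\big(\eta(s_1)-\eta(s_2)\big)\qquad(0<s_1<s_2\le1).$$
We have $\int_0^1\eta=3/4$ and $\int_0^1\eta^2=29/24$, so $\eta$ has variance $31/48$. Taking $s_2=1$ and integrating gives the first bound. Squaring and integrating in both variables gives the second.

(b) Let $\rho\ge0$ be smooth and invariant with $\int\rho=1$. Applying (a) to a solution of $\Delta u=\rho-1$ gives $\sum\langle\rho,\psi_j\rangle^2/\mu_j^2\le\gamma^2$. Let $\rho$ concentrate on the orbit of $x$ and use Fatou's lemma.

(c) Choose the sign of $\psi_1$ so that $\{\psi_1>0\}$ has measure $s_0\le1/2$, and put $u=\max(\psi_1,0)$. Faber–Krahn symmetrization with Lemma 1 gives
$$\int|\nabla u|^2\ge\int_0^{s_0}12s\,(u^{*\prime})^2ds\ge\frac{12}{4\pi}\cdot\frac{\pi j_0^2}{s_0}\int u^2.$$
Here $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Hence $\mu_1\ge6j_0^2>34.6$. $\square$

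An *eigenmap* is an equivariant map $\Phi$ from $Y$ to an orthogonal representation, with $\Delta\Phi=\lambda\Phi$ and $\int|\Phi|^2=1$. The next lemma shows that low eigenmaps have nearly constant length. It uses product identities of the kind that underlie the spectral bootstrap [KMP].

**Lemma 3.** *Let $\Phi,\Psi$ be eigenmaps into the same representation, with eigenvalues $\lambda,\lambda'\le\Lambda\le4.42$. Put $h_0=\langle\Phi,\Psi\rangle$ and*
$$\delta=\delta(\Lambda)=\frac{2\Lambda(\Lambda+2)\,\gamma^2}{1-(4\Lambda+2)/34.6+2\Lambda(\Lambda+2)/34.6^2}.$$
*Then $\|\Delta h_0\|_2\le\delta/\gamma$, and $|h_0-\int h_0|\le\delta$ everywhere.*

*Proof.* Let $h_1=\langle\nabla\Phi,\nabla\Psi\rangle$, and let $h_2$ be the inner product of the trace-free Hessians. All three functions $h_i$ are invariant. The product rule and Bochner's formula give
$$\Delta h_0=(\lambda+\lambda')h_0-2h_1,\qquad \Delta h_1=(\lambda+\lambda'+2)h_1-\lambda\lambda'h_0-2h_2.$$
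Hence $p(\Delta)h_0=4h_2$, where
$$p(\mu)=(\mu-\lambda-\lambda')(\mu-\lambda-\lambda'-2)-2\lambda\lambda'.$$
When $\Psi=\Phi$, integration gives $4\int h_2=2\lambda(\lambda+2)$. By Cauchy–Schwarz, $4\int|h_2|\le2\Lambda(\Lambda+2)$ in general. Lemma 2(b) and Minkowski's inequality then yield
$$\Big(\sum_j\langle4h_2,\psi_j\rangle^2/\mu_j^2\Big)^{1/2}\le2\Lambda(\Lambda+2)\gamma.$$

For $\mu\ge34.6$ we have
$$p(\mu)/\mu^2\ge1-(4\Lambda+2)/\mu+2\Lambda(\Lambda+2)/\mu^2,$$
and the right side is positive and increasing in $\mu$. Since $\langle h_0,\psi_j\rangle=\langle4h_2,\psi_j\rangle/p(\mu_j)$, Lemma 2(c) gives $\|\Delta h_0\|_2\le\delta/\gamma$. Finally, Lemma 2(b) and Cauchy–Schwarz give $|h_0-\int h_0|\le\gamma\|\Delta h_0\|_2$. $\square$

## 3. Proof of Theorem C

Write $g=q\,g_{\rm hyp}$ with $q$ smooth, positive and invariant. We trade the uncontrolled factor $q$ for a weight that Lemma 2 controls.

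**Step 1. There are $\theta\ge0$ and a smooth invariant function $u$ with**
$$\Delta u+\kappa/u=\theta qu,\qquad\min u=1. \tag{2}$$

Let $K$ be the convex set of continuous invariant functions $\rho$ with $0\le\rho\le1$. For $\rho\in K$, the lowest eigenvalue $\theta$ of $(\Delta+\kappa\rho)u=\theta qu$ is simple and lies in $[0,\kappa/\int q]$. Let $u_\rho$ be its positive eigenfunction with minimum 1. It is invariant by uniqueness.

Harnack's inequality and $W^{2,p}$ estimates bound $u_\rho$ in $C^1$, uniformly in $\rho$. This bound and uniqueness show that $\rho\mapsto u_\rho^{-2}$ is a continuous compact map $K\to K$. Schauder's theorem gives a fixed point, and hence a solution of (2). It is smooth by elliptic regularity.

By (2), $\Delta u\ge-\kappa$. Lemma 2(a) therefore gives a bound independent of $q$:
$$\int(u^2-1)\le\Big(1+\frac\kappa{16}\Big)^2+\gamma^2\kappa^2-1\le\frac\kappa8+\frac{\kappa^2}{119}. \tag{3}$$

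**Step 2. A substitution.** Put $B(h)=\int(|\nabla h|^2-\theta qh^2)$. Integration by parts and (2) give
$$B(uF)=\int\big(u^2|\nabla F|^2-\kappa F^2\big). \tag{4}$$
Since $u\ge1$, the form $B$ is positive definite on $uE^\perp$. This subspace has codimension $N$ in $H^1(Y)$.

**Step 3. $B$ is negative definite on $uE$.** The form (4) is invariant. By hypothesis and Schur's lemma, the eigenspaces in $E$ are mutually orthogonal for it. It therefore suffices to treat a single eigenfunction $F\in E$, with eigenvalue $\lambda$ and $\int F^2=1$.

Let $f\ge0$ be the function whose square is the average of $|\nabla F|^2$ over $\operatorname{Aut}Y$. Then $\int f^2=\lambda$. Put $f_\epsilon=(f^2+\epsilon)^{1/2}$. Bochner's formula and Kato's inequality, applied to the vector of all translates of $F$, give
$$\Delta f_\epsilon\le(\lambda+1)f_\epsilon.$$
Apply Lemma 2(a) to $-f_\epsilon$ and let $\epsilon\to0$. We obtain $\max f-\int f\le\frac{\lambda+1}{16}\max f$, and so
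$$\max f^2\le\lambda\Big(\frac{16}{15-\lambda}\Big)^2.$$
Because $u$ is invariant, (4), (3) and (1) now give
$$B(uF)=\lambda+\int(u^2-1)f^2-\kappa<0.$$

**Step 4. Conclusion.** The Dirichlet integral is conformally invariant. Steps 2 and 3 and the min–max principle therefore give $\lambda_{N-1}(g)<\theta<\lambda_N(g)$.

Let $E_g$ be the span of the first $N$ eigenfunctions of $g$. The $L^2(g)$-projection $uE\to E_g$ is equivariant. It is injective because $B\ge0$ on the orthogonal complement of $E_g$. Hence $E_g\cong E$. $\square$

## 4. Group data

Tile $\mathbb H^2$ by equilateral triangles with angles $2\pi/7$. Let $P,Q$ be adjacent vertices. Let $b$ be the rotation by $2\pi/7$ about $P$, and let $\sigma$ be the half-turn exchanging $P$ and $Q$. Then $a=\sigma b^{-1}$ rotates the triangle $P,Q,bQ$. These are the generators of [L, §3], where
$$G=\langle a,b\mid a^3,\ b^7,\ (ab)^2,\ (a^{-1}b^3a^{-1}ba^{-1}b^3)^2\rangle.$$

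### 4.1. Four points on a geodesic

The element $\tau=b^3a\sigma a^{-1}b^{-3}$ is the half-turn exchanging $b^3Q$ and $b^4Q$. Its centre lies on the line $PQ$. On that line, the points $\sigma P,\ \tau P,\ \sigma\tau P,\ \tau\sigma P$ have signed distances $d_1,\ -d_2,\ d_3,\ -d_3$ from $P$, where
$$\cosh\frac{d_1}2=\frac1{2\sin(\pi/7)},\qquad\sinh\frac{d_2}2=\sinh d_1\,\sin\frac{2\pi}7,\qquad d_3=d_1+d_2.$$
Put $x_i=\sinh^2(d_i/2)$ and $T(x)=(x/(1+x))^{7/2}$. Their values are:

| $i$ | $d_i$ | $x_i$ | $T(x_i)$ |
|---|---|---|---|
| 1 | 1.09055 | 0.3279853 | 0.0074871 |
| 2 | 1.80760 | 1.0649615 | 0.098509 |
| 3 | 2.89815 | 4.048917 | 0.461841 |

### 4.2. Matrices

Write $\mathbb F_8=\mathbb F_2(\beta)$ with $\beta^3=\beta^2+1$, and put $J(t)=\begin{pmatrix}t&t+1\\t+1&t\end{pmatrix}$. Send
$$b\mapsto\operatorname{diag}(\beta^4,\beta^3),\qquad\sigma\mapsto J(\beta^6).$$
Let $[k]=\beta^{4k}+\beta^{-4k}$. This equals $0,\beta,\beta^2,\beta^4$ for $k\equiv0,\pm1,\pm2,\pm3\pmod 7$ respectively. Matrix multiplication gives $\operatorname{tr}(J(t)b^k)=t[k]$ and
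$$\operatorname{tr}(\sigma b^i\sigma b^j\sigma b^k)=\beta^4[i+j+k]+[i+j-k]+[i-j+k]+[j+k-i]. \tag{5}$$

Thus $a$ has trace 1, and hence order 3. The word $a^{-1}b^3a^{-1}ba^{-1}b^3$ is conjugate to $\sigma b^4\sigma b^2\sigma b^4$. It has trace 0 by (5), so its square is the identity. As $G$ is simple of order 504, we have defined an isomorphism $G\cong\mathrm{SL}_2(8)$. Multiplying out gives
$$\tau=J(\beta),\qquad\sigma\tau=\tau\sigma=J(\beta^3)\qquad\text{in }G.$$

### 4.3. Characters

The trace determines the conjugacy class of a nonidentity element. With indices modulo 3, put $c_j=2\cos(2^{j+1}\pi/7)$ and $e_j=-2\cos(2^{j+3}\pi/9)$. The standard character table of $\mathrm{SL}_2(8)$ lists the following nontrivial irreducible characters, named by degree.

| trace | $0$ | $1$ | $\beta^{2^i}$ | $\beta^{3\cdot2^i}$ |
|---|---|---|---|---|
| $7_j$ | $-1$ | $1$ | $0$ | $e_{i+j}$ |
| $7'$ | $-1$ | $-2$ | $0$ | $1$ |
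| $8$ | $0$ | $-1$ | $1$ | $-1$ |
| $9_j$ | $1$ | $0$ | $c_{i+j}$ | $0$ |

The degrees of all the irreducible characters sum to 64, which is the number of elements with square 1. By the Frobenius–Schur count, every irreducible representation is realizable over $\mathbb R$.

Lee's representative $ab^2(b^2a^2)^2b$ of class 9C equals $\sigma b^4\sigma b^3\sigma b$, which has trace $\beta^3$. His representative $a^2b(ba^2)^2b^3a^2$ of class 7A is conjugate to $\sigma b^2\sigma b^2\sigma b^3$, which has trace $\beta$. His table has $\chi_5(9C)=e_0$ and $\chi_9(7A)=c_0$. Hence
$$\chi_5=7_0,\qquad\chi_9=9_0.$$

### 4.4. Matrix coefficients

Let $V$ be a nontrivial irreducible representation and $v\in V$ a unit vector fixed by $b$. Put
$$z_1=\langle\sigma v,v\rangle,\qquad z_2=\langle\tau v,v\rangle,\qquad z_3=\langle\sigma\tau v,v\rangle.$$
In degrees 7 and 9, the fixed space of $b$ is a line. Therefore $\langle J(t)v,v\rangle=\frac17\sum_{k=0}^6\chi_V(J(t)b^k)$, which gives:

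| $V$ | $7z_1$ | $7z_2$ |
|---|---|---|
| $7_j$ | $1+2e_j$ | $-1-2e_{j+1}$ |
| $7'$ | $-3$ | $3$ |
| $9_j$ | $1+2c_j$ | $1+2c_{j+1}$ |

For $7_0$ we also get $7z_3=1+2e_2$. To six decimals,
$$7_0:\ (z_1,z_2,z_3)=(0.679824,\ 0.294883,\ 0.043630),$$
$$9_0:\ (z_1,z_2)=(0.499137,\ 0.015702).$$

The representation $8$ consists of the functions on $\mathbb P^1(\mathbb F_8)$ with sum zero. A vector $v$ fixed by $b$ takes values $A$ at $0$, $A'$ at $\infty$, and $C$ elsewhere, with $A+A'+7C=0$. Both $\sigma$ and $\tau$ move $\{0,\infty\}$ into its complement. Hence $z_1=z_2=2(A+A')C+5C^2=-9C^2\le0$.

Inspecting all these values, we find
$$z_1+wz_2\le0\quad\text{for }0.076\le w\le0.115,\quad\text{unless }V=7_0\text{ or }9_0. \tag{6}$$

## 5. Proof of Theorem B

We compare the exact values $z_i$ with the Fourier expansion of an eigenfunction about $P$. This is a form of the method of particular solutions [FHM].

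### 5.1. Radial functions

Use polar coordinates $(r,\vartheta)$ about $P$, with $Q$ on the ray $\vartheta=0$, and put $x=\sinh^2(r/2)$. The regular solution of $\Delta F=\lambda F$ with angular frequency $n$ has radial part
$$R_n(x)=\Big(\frac{x}{1+x}\Big)^{n/2}H_n(x),$$
where
$$x(1+x)H_n''+(n+1+2x)H_n'+\lambda H_n=0,\qquad H_n(0)=1.$$

**Lemma 4.** *Let $\lambda>0$ and $0\le x\le x'$.*

(i) *If $\lambda(1+x')\le2(n+1)$, then $H_n>0$ on $[0,x']$ and*
$$1\le H_n(x)/H_n(x')\le e^{\lambda(x'-x)/(n+1)}.$$

(ii) *If $\lambda(1+x')\le n$, the upper bound improves to $\big(\frac{n+1+x'}{n+1+x}\big)^\lambda$.*

*Proof.* While $H_n>0$, the function $\zeta=-H_n'/H_n$ satisfies
$$x(1+x)(\zeta'-\zeta^2)+(n+1+2x)\zeta-\lambda=0.$$
Substituting $\zeta=0$ makes the left side negative. Substituting the constant $c=\lambda/(n+1)$ gives $cx(2-c(1+x))$, which is nonnegative in case (i). Substituting $\lambda/(n+1+x)$ gives
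$$\frac{\lambda x\,(n-\lambda(1+x))}{(n+1+x)^2},$$
which is nonnegative in case (ii).

The difference between $\zeta$ and any of these barriers satisfies a first-order linear differential inequality. Its integrating factor is positive for $x>0$ and vanishes like $x^{n+1}$ at 0. So $\zeta$ stays between the barriers. In particular $\zeta$ is bounded, so $H_n$ cannot vanish. Integrating $\zeta$ gives the estimates. $\square$

### 5.2. The spherical function

Write $\varphi_i(\lambda)=R_0(x_i)$. With $s(1-s)=\lambda$, we have
$$R_0(x)={}_2F_1(s,1-s;1;-x)=(1+x)^{-s}\sum_{k\ge0}\Big(\frac{(s)_k}{k!}\Big)^2\Big(\frac x{1+x}\Big)^k.$$
For $\lambda\ge1/4$, the moduli of the coefficients are nonincreasing once $k+1\ge\lambda$, so the tail has an explicit geometric bound. At $x_1$ one can also use the alternating series
$$\varphi_1(\lambda)=\sum_{k\ge0}\frac{(-x_1)^k}{k!^2}\prod_{j=0}^{k-1}\big(\lambda+j(j+1)\big). \tag{7}$$

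We need the following values. The error is at most $2\cdot10^{-5}$ for $\varphi_1$ and $\varphi_2$, and at most $10^{-3}$ for $\varphi_3$.

| $\lambda$ | 1.233 | 1.246 | 1.28 | 2 | 2.1 | 2.25 | 4.42 |
|---|---|---|---|---|---|---|---|
| $\varphi_1$ | 0.68054 | 0.67748 | 0.66951 | 0.51043 | 0.48976 | 0.45937 | 0.09742 |
| $\varphi_2$ | 0.29956 | 0.29401 | 0.27966 | 0.02633 | −0.00185 | | |
| $\varphi_3$ | −0.100 | −0.104 | | | | | |

We also need three properties.

**(P1)** *$\varphi_1$ decreases on $[0,4.42]$. For some $\lambda^*\in(2,2.1)$, $\varphi_2$ is positive and decreasing on $[0,\lambda^*)$ and nonpositive on $[\lambda^*,4.42]$.*

Indeed, as a function of $r$, $y=R_0\sqrt{\sinh r}$ solves
$$y''+\Big(\lambda-\frac14+\frac1{4\sinh^2r}\Big)y=0.$$
Compare it with $\sqrt r\,J_0(\sqrt\lambda\,r)$ by Sturm's theorem. The first two zeros of $J_0$ exceed 2.4 and 5.5, while $\sqrt{4.42}\,d_1<2.4$ and $\sqrt{4.42}\,d_2<5.5$. So $R_0$ has no zero for $r\le d_1$ and at most one for $r\le d_2$.

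Also by Sturm comparison, increasing $\lambda$ moves the first zero inwards and decreases $R_0$ before that zero. The table now gives (P1).

**(P2)** *$\varphi_2\ge-1/2$ for $\lambda\ge0$.*

The spherical function is a positive definite kernel on $\mathbb H^2$ for $\lambda\ge0$. Testing it on the vertices of an equilateral triangle of side $d_2$ gives $3+6\varphi_2\ge0$.

**(P3)** *On $[0,1.28]$ we have $\varphi_1'<-0.2$ and $|\varphi_3'|<4.3$.*

Differentiating (7) gives an alternating series with decreasing terms. Hence $\varphi_1'\le-x_1+(\lambda+1)x_1^2/2<-0.2$.

Mehler's formula writes $\varphi_3=\int_0^{d_3}\cos\big(t\sqrt{\lambda-1/4}\big)\,dm(t)$, where $m$ is a positive measure with $\int\cosh(t/2)\,dm=1$. Hence $|\varphi_3'|\le d_3^2/2<4.3$.

### 5.3. A two-point inequality

Suppose an irreducible representation $V$ occurs at an eigenvalue $0<\lambda\le\Lambda\le4.42$. It is nontrivial by Lemma 2(c). Let $\Phi:X\to V$ be a corresponding eigenmap. By Lemma 3, $1-\delta\le|\Phi|^2\le1+\delta$, and $\delta<1$ by the table below.

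Lift $\Phi$ to $\mathbb H^2$ and put
$$F=\frac{\langle\Phi,\Phi(P)\rangle}{|\Phi(P)|^2},\qquad v=\frac{\Phi(P)}{|\Phi(P)|},\qquad M=\sqrt{\frac{1+\delta}{1-\delta}}.$$
Then $F$ is a $b$-invariant eigenfunction with $F(P)=1$ and $|F|\le M$. Hence
$$F=R_0+\sum_{k\ge1}R_{7k}\,(A_k\cos7k\vartheta+B_k\sin7k\vartheta).$$
Parseval's identity on a circle gives
$$\sum_{k\ge1}A_k^2R_{7k}(x)^2\le2M^2\qquad\text{for all }x. \tag{8}$$
Evaluating $F$ at the four points of §4.1, and averaging the last two values, gives
$$\begin{aligned}z_1-\varphi_1&=\sum_{k\ge1}A_kR_{7k}(x_1),\\ z_2-\varphi_2&=\sum_{k\ge1}(-1)^kA_kR_{7k}(x_2),\\ z_3-\varphi_3&=\sum_{k\ge2\text{ even}}A_kR_{7k}(x_3).\end{aligned}$$

Put $w=R_7(x_1)/R_7(x_2)$ and $E_k=R_{7k}(x_1)+(-1)^kwR_{7k}(x_2)$. Then $E_1=0$, so
$$D:=(z_1-\varphi_1)+w(z_2-\varphi_2)=\sum_{k\ge2}A_kE_k.$$
Lemma 4 gives $w\ge T(x_1)/T(x_2)>0.076$. Lemmas 3 and 4 give the following upper bounds, where the last row uses Lemma 4(ii).

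| $\Lambda$ | $\delta$ | $M$ | $w$ |
|---|---|---|---|
| 4.42 | 0.532 | 1.81 | 0.1143 |
| 2.25 | 0.123 | 1.132 | 0.0936 |
| 1.28 | 0.0471 | 1.05 | 0.0848 |

For $k\ge2$, Lemma 4(i) applies with $x'=5$ and gives
$$\frac{|E_k|}{R_{7k}(5)}\le0.01418^k\,e^{4.673\Lambda/(7k+1)}+w\cdot0.1865^k\,e^{3.936\Lambda/(7k+1)}.$$
At $k=2$ the right side is below $0.0135$ for $\Lambda=4.42$, and below $0.00629$ for $\Lambda=2.25$. Increasing $k$ by one multiplies it by at most $0.1865$. Cauchy–Schwarz and (8) therefore yield
$$|D|<0.036\quad(\lambda\le4.42),\qquad\qquad|D|<0.0103\quad(\lambda\le2.25). \tag{9}$$

### 5.4. The representations and their multiplicities

**Only $7_0$ and $9_0$ occur in $(0,4.42]$.** For any other $V$, statements (6), (P1) and (P2) give
$$-D\ge\varphi_1+w\varphi_2\ge0.0974-0.1143/2>0.04.$$
This contradicts (9).

**Their possible locations.** By (P1) and the table in §5.2:

- For $7_0$ or $9_0$ with $2.25\le\lambda\le4.42$, we have $D\ge0.4991-0.4594>0.039$.
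- For $9_0$ with $2.1\le\lambda\le2.25$, we have $D\ge0.00935+0.076\cdot0.0157>0.0105$.
- For $9_0$ with $\lambda\le2$, we have $D\le0.4992-0.5104<-0.011$.
- For $7_0$ with $1.28\le\lambda\le2.25$, we have $D\ge0.0102+0.076\cdot0.015>0.011$.

Each case contradicts (9). So $7_0$ can occur only in $(0,1.28)$, and $9_0$ only in $(2,2.1)$.

**Each occurs at most once.** Two orthogonal copies would give eigenmaps $\Phi,\Psi$ with $\int\langle\Phi,\Psi\rangle=0$ and eigenvalues below 2.25. The vectors $\Phi(P)$ and $\Psi(P)$ both lie in the line fixed by $b$. Lemma 3 would then give
$$1-0.123\le|\Phi(P)|\,|\Psi(P)|=|\langle\Phi(P),\Psi(P)\rangle|\le0.123,$$
which is false.

**Both occur.** In genus $h$, the Yang–Yau inequality [YY, EI] states that $\lambda_1\cdot\mathrm{Area}\le8\pi\lfloor(h+3)/2\rfloor$. The area of $X$ is $24\pi$, so $\lambda_1\le5/3<2$. Hence $7_0$ occurs.

Let $U\cong(\mathbb Z/2)^3$ be a Sylow 2-subgroup of $G$. Each of its seven involutions fixes $252/63=4$ points of $X$. By Riemann–Hurwitz, $X/U$ is a sphere.

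Following Hersch [H], compose the degree 8 map $X\to X/U=S^2\subset\mathbb R^3$ with a Möbius transformation so that its coordinates have mean zero. Their Dirichlet integrals sum to $64\pi$ before normalization, and their squares sum to 1. So there is a $U$-invariant eigenfunction with $0<\lambda\le8/3$. The character table shows that $7_0$ has no nonzero $U$-fixed vector. Hence $9_0$ occurs.

### 5.5. The sharper interval

Now take $V=7_0$, $\lambda=\lambda_1$ and $\Lambda=1.28$. Put $w'=E_2/R_{14}(x_3)$. Lemma 4(ii) gives $0.00372<w'<0.00515$. Keeping $w$ and $w'$ fixed, define
$$\widetilde D(t)=\big(z_1-\varphi_1(t)\big)+w\big(z_2-\varphi_2(t)\big)-w'\big(z_3-\varphi_3(t)\big).$$
At $t=\lambda_1$ the terms with $k=1$ and $k=2$ cancel, leaving
$$\widetilde D(\lambda_1)=\sum_{k\ge3}A_k\widetilde E_k,\qquad \widetilde E_k=\begin{cases}E_k,&k\text{ odd},\\E_k-w'R_{7k}(x_3),&k\text{ even}.\end{cases}$$

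For $k\ge3$, Lemma 4(ii) applies with $x'=15$ and gives
$$\frac{R_{7k}(x_i)}{R_{7k}(15)}\le\Big(\frac{T(x_i)}{T(15)}\Big)^k\Big(\frac{7k+16}{7k+1+x_i}\Big)^{1.28}.$$
The three ratios $T(x_i)/T(15)$ are below $0.0094$, $0.1235$ and $0.5789$. The last factor decreases in $k$. Summing geometric majorants, we get
$$\Big(\sum_{k\ge3}\frac{E_k^2}{R_{7k}(15)^2}\Big)^{1/2}\le\frac{0.000295}{\sqrt{1-0.1235^2}}<0.0003,$$
$$w'\Big(\sum_{k\ge4\text{ even}}\frac{R_{7k}(x_3)^2}{R_{7k}(15)^2}\Big)^{1/2}\le\frac{0.00515\cdot0.1621}{\sqrt{1-0.5789^4}}<0.00089.$$

For even $k$, $\widetilde E_k$ is a difference of two positive numbers, so its square is at most the sum of their squares. Cauchy–Schwarz and (8) give
$$|\widetilde D(\lambda_1)|\le\sqrt2\cdot1.05\cdot\sqrt{0.0003^2+0.00089^2}<0.0014.$$

By (P1) and (P3), $\widetilde D$ is increasing on $[0,1.28]$. The table in §5.2 gives
$$\widetilde D(1.233)\le-0.00069-0.076\cdot0.0046-0.00372\cdot0.142<-0.0015,$$
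$$\widetilde D(1.246)\ge0.00232-0.00515\cdot0.149>0.0015.$$
Therefore $1.233<\lambda_1<1.246$. This completes the proof of Theorem B. $\square$

## 6. Proofs of Theorem A and Corollary D

**Proof of Theorem A.** The conformal structure of $g$ has 504 automorphisms, so it is that of $X$. We may therefore regard $g$ as a $G$-invariant conformal metric on $X$. The left side of (1) increases with $\lambda$. Using Theorem B, we apply Theorem C twice.

- For $\kappa=2$, the space $E$ has character $1+\chi_5$. At $\lambda=1.246$ the left side of (1) is below $1.73$.
- For $\kappa=4.42$, the space $E$ has character $1+\chi_5+\chi_9$. At $\lambda=2.1$ the left side of (1) is below $4.416$.

Thus $\lambda_7(g)<\lambda_8(g)$ and $\lambda_{16}(g)<\lambda_{17}(g)$. The first 8 eigenfunctions of $g$ afford $1+\chi_5$, and the first 17 afford $1+\chi_5+\chi_9$. Each eigenspace is $G$-invariant, and $\chi_5$ and $\chi_9$ are irreducible. The theorem follows. $\square$

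**Proof of Corollary D.** By [R, Theorem 1], every Hurwitz surface has an equivariant, unbranched, conformal minimal immersion into a unit sphere by first eigenfunctions. This is our only use of [R] in a proof.

On $X$, the induced metric $g_0$ is smooth and invariant. The coordinates of the immersion span a nonzero invariant subspace of its first eigenspace. By Theorem A this subspace is 7-dimensional, with character $\chi_5$. So the immersion is full in a great $S^6$.

A metric induced by a minimal immersion by first eigenfunctions maximizes $\lambda_1\cdot\mathrm{Area}$ in its conformal class [LY]. Comparison with the hyperbolic metric shows that this maximum exceeds $24\pi\cdot1.233>29.5\pi$.

For the upper bound, let $\Phi$ be the hyperbolic eigenmap for $\lambda_1$. Put $h=|\Phi|^2$ and $n=\Phi/\sqrt h$. The equivariant map $n$ has mean zero for $g_0$, so its coordinates are admissible test functions.

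Taking the inner product of $\Delta\Phi=\lambda_1\Phi$ with $n$ gives $|\nabla n|^2=\lambda_1-(\Delta\sqrt h)/\sqrt h$. Lemmas 2(c) and 3, with $\delta\le0.0471$, now give
$$\frac{\lambda_1(g_0)\operatorname{Area}(g_0)}{24\pi}\le\int|\nabla n|^2=\lambda_1+\int\frac{|\nabla h|^2}{4h^2}\le\lambda_1+\frac{\delta^2}{4\cdot34.6\,\gamma^2(1-\delta)^2}.$$
The last term is below $0.004$ and $\lambda_1<1.246$. Hence the maximum is less than $30\pi$. $\square$
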